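\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\CV}{\operatorname{CV}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rk}}

\begin{document}

\title[Bogomolov bound over function fields]
{Asymptotically optimal Bogomolov bound over function fields
for semistable curves in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
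Let $C$ be a curve of genus $g$ over a function field of any characteristic,
whose regular semistable model has $\delta$ nodes in its fibers.
We show that every N\'eron--Tate ball of squared radius
$(3/64-o(1))\delta/g$ contains only finitely many points of $C$,
where $o(1)$ depends only on $g$ and tends to $0$ as $g\to\infty$.
Nothing is assumed about the fibers. The constant $3/64$ is best possible,
even for stable curves with irreducible fibers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a generically smooth semistable curve $f:X\to Y$ of genus $g\ge2$,
where $X$ and $Y$ are a smooth projective surface and curve over a field $k$.
We write $K=k(Y)$, $C$ for the generic fiber, $\delta$ for the number of nodes
in the geometric fibers, and
\[
 w=(\omega^a_{X/Y}\cdot\omega^a_{X/Y})_a
\]
for Zhang's admissible self-intersection number.
Let $A(f)$ be the infimum of those $r\ge0$ for which
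\[
 \{x\in C(\overline K)\mid \|x-D\|_{NT}\le r\}
\]
is infinite for some $D\in\Pic^1(C)(\overline K)$.
The Bogomolov conjecture asserts that $A(f)>0$ for non-isotrivial $f$.
It is now a theorem (\cite{Ya}; see also \cite{XY}).
We are concerned with the size of $A(f)$.

The effective results start from Zhang's inequality
$A(f)^2\ge w/(4g-4)$ \cite{Zh1}.
When the stable model has only irreducible fibers, Moriwaki \cite{Mo} proved
\[
 w\ge\frac{(g-1)^2}{3g(2g+1)}\delta,\qquad
 A(f)^2\ge\frac{g-1}{12g(2g+1)}\delta\sim\frac{\delta}{24g}.
\]
For general fibers one uses the invariant $\varphi$ of \cite{Zh2}, summed over the fibers.
Cinkir \cite{Ci} showed $\varphi\ge\frac{(g-1)^2}{2g(7g+5)}\delta$ for $g\ge4$,
with larger coefficients for separating nodes.
In characteristic zero, $w\ge\frac{2g-2}{2g+1}\varphi$ by \cite{Zh2}.
In positive characteristic this inequality is a case of the Hodge standard conjecture,
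and Looper--Silverman--Wilms \cite{LSW}, following \cite{Wi}, proved it with half the constant.
The resulting lower bounds for $A(f)^2$ are asymptotic to $\delta/(56g)$ and
$\delta/(112g)$ respectively.

In this paper we remove the hypothesis on the fibers from Moriwaki's theorem,
in every characteristic, and replace $1/24$ by the optimal constant.

\begin{Theorem}\label{thm:main}
There is an absolute constant $c_0$ such that, for every field $k$ and every $f$ as above,
\begin{enumerate}
\item $\displaystyle A(f)^2\ge\Big(\frac3{64}-\frac{c_0}{\log g}\Big)\frac{\delta}{g}$,
\smallskip
\item $\displaystyle w\ge\Big(\frac16-\frac{c_0}{\log g}\Big)\delta$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:sharp}
For every $g\ge2$ there is an $f$ over $\CC$ with $\delta>0$, whose stable model has only
irreducible fibers, such that $w<\delta/6$ and
$A(f)^2\le(3/64+O(1/g))\,\delta/g$.
\end{Theorem}

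In particular, (1) cannot be obtained from Zhang's inequality and a lower bound for $w$.
The constant $c_0$ is effective, but we have not tried to make it small, so
Theorem~\ref{thm:main} improves the earlier bounds only for large $g$.
We do not determine the best constant for a fixed $g$, nor do we prove
$w\ge\frac{2g-2}{2g+1}\varphi$ in positive characteristic.

The proof has three ingredients. The first is a refinement, valid for every $g$, of
the inequality $w\ge\frac{g-1}{2g+1}\varphi$ (cf.\ Theorem~\ref{thm:hodge}).
The second is a maximum principle: a section on $C\times C$ which vanishes along the diagonal
has a leading coefficient that vanishes to high order on the singular fibers
(cf.\ Proposition~\ref{prop:max}).
The third is a comparison of degrees (cf.\ Theorem~\ref{thm:slope}),
in the spirit of Bost's slope method \cite{Bo} and of Vojta's use of
auxiliary divisors on $C\times C$ \cite{Vo}.

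Throughout, we may and do assume $k$ algebraically closed. We put $\kappa=2g-2$,
$t_+=\max(t,0)$ and $\bar t=\operatorname{dist}(t,\ZZ)$.
Constants in $O(\cdot)$ are absolute, except in terms $O(m^i)$,
which refer to $m\to\infty$ with all other data fixed.

\section{Green functions and the admissible dualizing sheaf}\label{sec:green}

We first fix notation; the basic facts are in \cite{Zh1}.
Let $G$ be the metrized graph of a singular fiber and $\ell$ its length.
The points $v$ corresponding to components $C_v$ are called \emph{lattice points}.
Let $q(v)$ be the geometric genus of $C_v$ and
$K_G=\sum(\operatorname{val}(v)-2+2q(v))v$.
By a \emph{vertex} we mean a point of the support of $K_G$, and by an \emph{edge} a component of the
complement of the vertices. Thus $\operatorname{val}(v)+2q(v)\ge3$ at each vertex.
The Laplacian satisfies $\int\alpha_1\Delta\alpha_2=\int\alpha_1'\alpha_2'\,dx$,
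and we put $\|\alpha\|^2=\int\alpha'^2dx$.

The admissible measure $\mu$ is given by
\[
 g\mu=\sum_v q(v)\delta_v+\sum_eQ_e\,dx|_e,\qquad Q_e=\frac1{\ell_e+r_e},
\]
where $\ell_e$ is the length of $e$ and $r_e$ is the resistance between its ends in $G\setminus e$.
For a bridge, $Q_e=0$.
The Green function satisfies $\Delta_yg_\mu(x,y)=\delta_x-\mu$ and $\int g_\mu(x,\cdot)\mu=0$.
Put
\[
 h(x)=g_\mu(x,x)=\|g_\mu(x,\cdot)\|^2,\qquad c=\int h\,\mu>0,\qquad |G|=\ell+gc .
\]
Admissibility means $\Delta h=\kappa\mu-K_G$, whence
\begin{equation}\label{eq:hK}
 \kappa c=\|h\|^2+h(K_G).
\end{equation}
The maximum principle gives $g_\mu(x,y)\le h(x)$.
The triangle inequality for the resistance $h(x)+h(y)-2g_\mu(x,y)$,
averaged over the third point, gives $g_\mu\ge-c$. Hence
\begin{equation}\label{eq:gbound}
 |g_\mu(x,y)|\le h(x)+c .
\end{equation}

On a product $e\times e'$ of oriented edges, the differential equations give
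\begin{equation}\label{eq:quad}
 g_\mu(x,y)=-\frac{\delta_{ee'}}2|x-y|+\frac{Q_e}{2g}x^2+\frac{Q_{e'}}{2g}y^2-Q_{ee'}xy+\text{(affine)}
\end{equation}
with constants $Q_{ee'}=Q_{e'e}$. Here $Q_{ee}=Q_e$ by the formula for $\Delta h$.
Differentiating $\Delta_yg_\mu=\delta_x-\mu$ in $x$ shows that $e'\mapsto Q_{ee'}$ is a \emph{flow},
that is, it satisfies Kirchhoff's current law at each vertex.

For $x\in e$, put
\[
 \psi_x=\partial_xg_\mu(x,\cdot),\qquad z=z(x)=\frac{1-h'(x)}2,\qquad \gamma(x)=\int\psi_x^2\,\mu .
\]
Then $\alpha'(x)=\int\psi_x\,\Delta\alpha$ for any $\alpha$.
The function $\psi_x$ is harmonic off $x$, has slope $-Q_{ee'}$ on $e'$, and jumps from
$-z$ to $1-z$ at $x$. Therefore $-z\le\psi_x\le1-z$, and $0\le z\le1$ because $\int\psi_x\mu=0$.
If $e$ is a bridge, then $z$ is the $\mu$-mass ahead of $e$, and $\gamma=z(1-z)$.

We have $\int_G\gamma\,dx=\int\|g_\mu(\cdot,y)\|^2\mu(y)=c$.
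For $x<x'$ in $e$, the function $\psi_x-\psi_{x'}=1_{[x,x']}-\mu([x,x'])$ has squared $L^2(\mu)$-norm
at most $1/g$. So $\gamma_e=1/g+\sup_e\gamma$ satisfies
\begin{equation}\label{eq:gamma}
 \sum_e\ell_e\gamma_e=O(|G|/g).
\end{equation}

On $e$ we have $z'=\frac{g-1}gQ_e$ and $\kappa\mu=2z'dx$.
Let $p_1$ and $1-p_2$ be the values of $z$ at the initial and terminal ends $v_1,v_2$.
Reversing the orientation replaces $z$ by $1-z$. We put
\[
 \lambda_e=z'\ell_e=1-p_1-p_2,\qquad S_e=\sum_{i=1}^2p_i(1-p_i),\qquad
 J_e=\frac{S_e}2+\frac{\lambda_e^2}6 .
\]
Thus $J_e$ is the mean of $z(1-z)=(1-h'^2)/4$ on $e$, and $S_e\ge\lambda_e(1-\lambda_e)$.
We call $e$ \emph{thick} if $\lambda_e>10^{-3}$, and \emph{thin} otherwise.

Suppose that $e$ is not a bridge, and fix $x\in e$. Then
\[
 \zeta=-\psi_x \bmod\ZZ\ :\ G\longrightarrow\RR/\ZZ
\]
is continuous and harmonic, with $\zeta(x)=z$ and $\overline{\zeta(y)}\le|\psi_x(y)|$.
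By the maximum principle on $G\setminus e$, each point of $e$ is the only preimage of its image.
Orient all edges so that $\zeta'=Q_{ee'}\ge0$.
The flux of any flow through $\zeta^{-1}(t)$ does not depend on the general point $t$,
so it equals the value of the flow on $e$. In particular,
\[
 \sigma_t=Q_e^{-1}\sum_{\zeta(y)=t}\zeta'(y)\,\delta_y
\]
is a probability measure. By Kirchhoff's law it extends continuously to all $t$.
The derivative of $Q_e\int\alpha\,\sigma_t$ is $\sum_{\zeta(y)=t}\alpha'(y)$, so that
\begin{equation}\label{eq:push}
 -\frac{d^2}{dt^2}\Big(Q_e\int\alpha\,\sigma_t\Big)=\zeta_*(\Delta\alpha).
\end{equation}

\begin{Lemma}\label{lem:h}
On every edge, $Q_eh\ge z(1-z)-2\sqrt{\gamma_e}$.
\end{Lemma}

\begin{proof}
For a bridge, $z(1-z)=\gamma\le\sqrt\gamma$.
Otherwise let $\alpha$ be the pull-back by $\zeta$ of the function on $\RR/\ZZ$ which is linear
on $[0,z]$ and $[z,1]$, vanishes at $0$, and equals $z(1-z)$ at $z$.
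Then $\|\alpha\|^2=Q_ez(1-z)$ and $\int\alpha\,\mu\le\int|\psi_x|\mu\le\sqrt{\gamma_e}$.
Now expand $\|Q_eg_\mu(x,\cdot)-\alpha\|^2\ge0$.
\end{proof}

We return to $f$. Let $F$ be a fiber, $\CV(f)$ the set of critical values, and $G_b$ the graph over $b\in\CV(f)$.
In global formulas, $\sum_e$ runs over the edges of all $G_b$, so that $\sum_e\ell_e=\delta$.
The admissible height of a section $x$ which reduces to $x_b\in G_b$ is
$h^a(x)=(\omega_{X/Y}\cdot x)-\sum_bh(x_b)$; for algebraic points it is defined by base change.
By \cite{Zh1}, we have $w=\omega_{X/Y}^2-\sum_b(2h(K_{G_b})+\|h\|^2)\ge0$ and
\begin{equation}\label{eq:NT}
\begin{split}
 \|x-y\|_{NT}^2&=h^a(x)+h^a(y)+2(x\cdot y)_a,\\
 \|x-\xi\|_{NT}^2&=\frac g{g-1}h^a(x)-\frac w{\kappa^2}\qquad(\kappa\xi=\omega_C).
\end{split}
\end{equation}
In particular, $h^a\ge0$. Consider the $\QQ$-divisor
\[
 \Omega=\omega_{X/Y}-\sum_vh(v)C_v,
\]
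summed over all lattice points. Then $\Omega\cdot C_v=\kappa\mu^\circ(v)$, where $\mu^\circ$ arises from $\mu$
by sending half the mass of each open unit segment to each of its ends.
Since $h$ is concave on edges, the height given by $\Omega$ lies between $h^a$ and $h^a+\#\CV(f)$.
So $\Omega$ is nef. Moreover, $w\le\Omega^2\le w+g\#\CV(f)$.

A base change of degree $d$, totally ramified over $\CV(f)$, multiplies
$\delta$, $w$, $A(f)^2$ and $|G_b|$ by $d$, and preserves $\#\CV(f)$.
Thus, to prove Theorem~\ref{thm:main}, \emph{we may assume that the $C_v$ are smooth and that
$\#\CV(f)/\delta$ is as small as we wish in terms of $g$}.
We call an error \emph{negligible} if it is bounded by $\#\CV(f)$ times a function of $g$.
For example, interchanging $\mu$ and $\mu^\circ$ in the integrals of functions whose Lipschitz constants
are bounded in terms of $g$ causes a negligible error.

\begin{Lemma}\label{lem:nef}
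If $r>A(f)$, there is a nef $\RR$-divisor $H$ on $X$ with $H\cdot F=1$ and
$\Omega\cdot H\le r^2+\#\CV(f)$.
\end{Lemma}

\begin{proof}
Take any distinct points $x_1,\dots,x_l$ in a ball of radius $r$ which contains infinitely many points.
The kernel $g_\mu$ is positive semidefinite, so
$\sum_{i\ne j}(x_i\cdot x_j)_a\ge-l\sum_b\max h$.
Since $\sum_{i,j}\|x_i-x_j\|^2_{NT}\le2l^2r^2$, formula \eqref{eq:NT} gives
$\min_ih^a(x_i)\le(lr^2+\sum_b\max h)/(l-1)$.
Hence there is a sequence of distinct horizontal curves with $\limsup h^a\le r^2$.
Divide their classes by their degrees over $Y$.
These classes are bounded, because $\Omega$ plus a suitable vertical divisor is ample.
Any limit point $H$ is as required.
\end{proof}

\section{Hodge index inequality with modified metrics}

By \cite[Theorem~1.3.1]{Zh2} and \eqref{eq:hK}, Zhang's invariant is
\[
 \varphi(G)=-\frac\ell4+\frac{(10g+2)c-h(K_G)}4=(2g+1)c-\sum_e\ell_eJ_e .
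\]
Without its last sum, the following is the inequality of \cite{Wi,LSW}.
We follow their argument, with a different metric on one line bundle.

\begin{Theorem}\label{thm:hodge}
For every $g\ge2$,
\[
 \frac{2g+1}{g-1}\,w\ge\sum_b\varphi(G_b)+\frac16\sum_e\lambda_e^3\ell_e .
\]
\end{Theorem}

\begin{proof}
Let $\omega_1,\omega_2,\DD$ be the two pull-backs of $\omega_C$ and the diagonal on $C\times C$,
with their admissible adelic metrics. We have $\omega_i^3=0$ and
\[
 \omega_1^2\omega_2=\omega_1\omega_2^2=\kappa w,\quad
 \DD\,\omega_i\omega_j=w,\quad \DD^2\omega_i=-w,\quad \DD^3=w-\sum_b\varphi(G_b)
\]
(see \cite{Zh2}, \cite[\S\S4--6]{LSW}). Put
\[
 L=\frac{g+1}\kappa(\omega_1+\omega_2)-\DD-\frac{2w}{\kappa^2}F,\qquad
 M=\DD-\frac2\kappa(\omega_1+\omega_2).
\]
Numerically, $L$ is the pull-back of the canonically metrized symmetric theta bundle by
$(x,y)\mapsto x+y-2\xi$. So it is nef, and big on $C\times C$.
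One computes that $M\cdot L=0$ on $C\times C$ and that
$M^2L=\sum_b\varphi(G_b)-\frac{2g+1}{g-1}w$.
The Hodge index theorem \cite[Theorem~3.1]{Ca} then gives $M'^2L\le0$
for every integrable $M'$ with the same underlying bundle as $M$.

An edge $e$ is the skeleton of an open annulus.
Let $Z_1,Z_2$ be coordinates on two copies of it, with $x=\ord Z_1$ and $y=\ord Z_2$.
On their product,
\[
 -\log\|dZ_1/Z_1\|=-h(x),\qquad -\log\|(Z_1-Z_2)^{-1}\|_{\DD}=g_\mu(x,y)-\min(x,y).
\]
By \eqref{eq:quad}, the metrics of $L$ and $M$ are given there by functions of $(x,y)$ with Hessians
\[
 Q_e\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad
 -Q_e\begin{pmatrix}1/g&1\\1&1/g\end{pmatrix}.
\]
For metrics given on an open face of a skeleton by functions with Hessians $(a_{ij})$ and $(b_{ij})$,
the product of the first Chern classes is the real mixed Monge--Amp\`ere measure
$(a_{11}b_{22}+a_{22}b_{11}-2a_{12}b_{12})\,dx\,dy$
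(\cite{Vi} and multilinearity; compare \cite[\S3]{Zh2}).
Let $\beta$ be a rational piecewise affine function with compact support in $e\times e$.
It is a model function, and adding it to $-\log\|\cdot\|_M$ increases $M^2L$ by
\[
 4Q_ez'\iint\beta-Q_e\iint(\partial_x\beta-\partial_y\beta)^2 .
\]
Let $\beta$ tend, in the Sobolev space $H^1_0$, to $z'\min\{xy,(\ell_e-x)(\ell_e-y)\}$.
The increase tends to $Q_ez'^2\ell_e^4/6\ge\lambda_e^3\ell_e/6$.
The squares $e\times e$ are disjoint, so these contributions add up.
\end{proof}

\begin{Corollary}\label{cor:T}
Assume $w\le\delta$. Then $\sum_b|G_b|=O(\delta)$ and
$w\ge\sum_e\ell_eT_e-O(\delta/\sqrt g)$, where
\[
 T_e=\frac34-4J_e+\frac{S_e}{4\lambda_e}+\frac{\lambda_e^3}{12}\quad(e\text{ thick}),\qquad
 T_e=\frac9{10}\quad(e\text{ thin}).
\]
\end{Corollary}

\begin{proof}
Theorem~\ref{thm:hodge} gives the first assertion, and then
\[
 w\ge\sum_bgc(G_b)+\sum_e\ell_e\Big(\frac{\lambda_e^3}{12}-\frac{J_e}2\Big)-O(\delta/g).
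\]
On each graph, $gc\ge\frac34\kappa c-\frac12gc$.
Insert \eqref{eq:hK} in the first term and $gc=\sum q(v)h(v)+\sum Q_e\int_eh$ in the second.
The mean of $h$ on $e$ is $\frac12(h(v_1)+h(v_2))+\frac16\lambda_e\ell_e$, and
$\frac34K_G(v)-\frac12q(v)\ge\frac14\operatorname{val}(v)$ at each vertex. Hence
\[
 gc\ge\sum_e\ell_e\Big(\frac34-3J_e+\frac{1-Q_e\ell_e}4\cdot\frac{h(v_1)+h(v_2)}{\ell_e}
 -\frac{\lambda_eQ_e\ell_e}{12}\Big).
\]
By Lemma~\ref{lem:h}, $Q_e(h(v_1)+h(v_2))\ge S_e-4\sqrt{\gamma_e}$.
For thick $e$, the bracket is therefore at least
$\frac34-\frac72J_e+\frac{S_e}{4\lambda_e}-O(\sqrt{\gamma_e})$.

For thin $e$, the quotient $(h(v_1)+h(v_2))/\ell_e$ is at least $500(S_e-4\sqrt{\gamma_e})$.
It is also at least
\[
 |h(v_1)-h(v_2)|/\ell_e=|p_1-p_2|\ge(p_1-p_2)^2=1-\lambda_e^2-2S_e .
\]
With weights $1/10$ and $9/10$, it is at least $0.89+48S_e-O(\sqrt{\gamma_e})$.
So the bracket is at least $0.9+J_e/2-O(\sqrt{\gamma_e})$.
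We conclude by \eqref{eq:gamma} and the Cauchy--Schwarz inequality.
\end{proof}

\section{A maximum principle on the square of a metrized graph}

We fix one graph $G=G_b$. Let $s,n_1,n_2\ge0$.
A continuous function $u$ on $G\times G$ is said to be of \emph{type} $(s;n_1,n_2)$ if
\begin{enumerate}
\item[(a)] $\Delta_xu(\cdot,y)\ge s\delta_y-n_1\mu$ and $\Delta_yu(x,\cdot)\ge s\delta_x-n_2\mu$ for all $x,y$;
\item[(b)] on each $e\times e'$, the function
\[
 u+\frac{s\delta_{ee'}}2|x-y|-\frac{n_1Q_e}{2g}x^2-\frac{n_2Q_{e'}}{2g}y^2
\]
is concave and piecewise affine.
\end{enumerate}
By (a), $u$ is $n_i$-Lipschitz in the $i$-th variable.

Let $\Phi$ be a nonzero section of $\omega_C^{m_1}\boxtimes\omega_C^{m_2}$.
For lattice points $x,y$, let $\ord\Phi(x,y)$ be its order along $C_x\times C_y\subset X\times_YX$,
with respect to $\omega_{X/Y}^{m_1}\boxtimes\omega_{X/Y}^{m_2}$.
By ramified base change and continuity, this extends to a piecewise affine function on $G\times G$,
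namely the valuation of $\Phi$ on the skeleton.

\begin{Lemma}\label{lem:type}
Let $m_i=mn_i/\kappa$. If $\Phi$ vanishes to order at least $j$ along the diagonal, then
\[
 u_\Phi(x,y)=\frac1m\big(\ord\Phi(x,y)-m_1h(x)-m_2h(y)\big)
\]
is of type $(j/m;n_1,n_2)$.
\end{Lemma}

\begin{proof}
Regard $\Phi(x,\cdot)$ as a section on $C$ over the field $K(C)$, valued by $x$.
Intersecting its divisor with the components of the special fiber shows that
$\Delta_y\ord\Phi+m_2K_G$ is the reduction to $G$ of its zero divisor.
This divisor contains $j$ times the tautological point, which reduces to $x$.
Together with $\Delta h=\kappa\mu-K_G$ and symmetry, this gives (a).

On the product of the annuli of $e$ and $e'$, in the frames $dZ_i/Z_i$, we have
$\Phi=(Z_1-Z_2)^{j\delta_{ee'}}\sum a_{il}Z_1^iZ_2^l$. So
\[
 \ord\Phi=j\delta_{ee'}\min(x,y)+\min_{i,l}(\ord a_{il}+ix+ly),
\]
which gives (b).
\end{proof}

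\begin{Proposition}\label{prop:max}
Let $u$ be of type $(s;n_1,n_2)$, and let $n\ge\max(1,n_1,n_2)$.
Let $\beta$ be a continuous function on $G\times G$ with
\[
 u\ge sg_\mu+\beta,\qquad |\Delta_x\beta|,\ |\Delta_y\beta|\le O\big((1+s)\sqrt n\big)\mu .
\]
Put $\phi(x)=u(x,x)-sh(x)-\beta(x,x)\ge0$ and $\varepsilon_e=\sqrt{n\gamma_e}+n\gamma_e$.
Then, almost everywhere on each edge $e$,
\begin{align}
 Q_e\phi&\ge s\bar z^{\,2}-O((1+s)\varepsilon_e),\label{eq:P1}\\
 Q_e\phi+\tfrac12h'\phi'&\ge sz(1-z)-O((1+s)\varepsilon_e).\label{eq:P2}
\end{align}
\end{Proposition}

\begin{proof}
Fix $x\in e$ and orient $e$ so that $z=z(x)\le1/2$.
Write $u_0=u-sg_\mu$ and $\varepsilon=(1+s)\varepsilon_e$.
The formula $\alpha'=\int\psi_x\Delta\alpha$ shows that $\beta$ is $O(\varepsilon)$-Lipschitz on $e\times e$.

If $e$ is a bridge, the same formula and (a) give $\partial_xu_0,\partial_yu_0\ge-nz$ on $e\times e$.
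Since $z\le2\gamma_e$, both inequalities follow.

Otherwise, define a function on $(\RR/\ZZ)^2$ by
\[
 V(t,t')=Q_e\Big(\iint u_0\,\sigma_t\sigma_{t'}-\beta(x,x)\Big).
\]
A function on $\RR/\ZZ$ with Laplacian $\delta_t-\delta_0$ has oscillation at most $\bar t$,
and $\int\bar\zeta\,\mu\le\sqrt{\gamma_e}$.
So, by \eqref{eq:push}, the oscillation of $Q_e\iint\beta\,\sigma_t\sigma_{t'}$ is $O(\varepsilon)$.
As $u_0\ge\beta$ and $\sigma_z=\delta_x$, we get $V\ge-O(\varepsilon)$.

Put $\eta=\min(\sqrt{n\gamma_e},1/4)$ and $\mathcal I=[\min(z,\eta),1-\eta]$.
Let $\chi\ge0$ vanish at the ends of $\mathcal I$ and satisfy $-\chi''=n\zeta_*\mu$ inside.
We have $\psi_x=-\zeta$ where $0<\zeta<z$, and $\psi_x=1-\zeta$ where $z<\zeta<1$.
Thus $|\psi_x|\ge\eta$ over the interior of $\mathcal I$.
The formula for the Green function of an interval now gives
\begin{equation}\label{eq:chi}
 \max\chi,\ \ \chi'(z+0)\ \le\ 2n\int_{|\psi_x|\ge\eta}|\psi_x|\,\mu\ \le\ \frac{2n\gamma_e}\eta=O(\varepsilon_e).
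\end{equation}

We claim that
\[
 \Psi(t,t')=V(t,t')-stt'+\chi(t)+\chi(t')
\]
is concave on $\mathcal I^2$. By (a) and \eqref{eq:push}, it is concave in each variable.
Cut $\mathcal I^2$ into rectangles along the images of the vertices.
On one rectangle, $V$ is, up to a constant,
\[
 Q_e^{-1}\sum_{e',e''}Q_{ee'}Q_{ee''}\,u_0\big(y_{e'}(t),y_{e''}(t')\big).
\]
Here $y_{e'}(t)\in e'$ runs through $\zeta^{-1}(t)$ and is affine of slope $1/Q_{ee'}$,
and similarly for $e''$.
By (b) and \eqref{eq:quad}, $u_0(y,y')$ on $e'\times e''$ is a concave function plus
\[
 \frac{nQ_{e'}}{2g}y^2+\frac{nQ_{e''}}{2g}y'^2+sQ_{e'e''}yy'.
\]
Up to affine functions, the first two terms are cancelled by $\chi(t)+\chi(t')$.
The third is cancelled by $-stt'$, because invariance of flux, applied twice, gives
$\sum_{e',e''}Q_{e'e''}=Q_e$.
So $\Psi$ is concave on each rectangle.
When a general line crosses a side $t=\text{const}$, the jump of the derivative of $\Psi$ along the line
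is a positive multiple of the jump of $\partial_t\Psi$, hence nonpositive.
The same holds for $t'$, and the claim follows.

For $\eta\le t\le1/2$, the point $(t,t)$ is the midpoint of $(\eta,2t-\eta)$ and $(2t-\eta,\eta)$,
where $\Psi\ge-O(\varepsilon)$. With \eqref{eq:chi}, this gives
\[
 V(t,t)\ge st^2-O(\varepsilon).
\]
This is also trivially true for $0\le t\le\eta$. Taking $t=z$ gives \eqref{eq:P1}.

Finally, $\Psi(\frac12,\frac12)$ lies below the right tangent to $t\mapsto\Psi(t,t)$ at $z$.
The derivative of $V(t,t)$ at $z$ is $\frac d{dx}u_0(x,x)=\phi'(x)+O(\varepsilon)$. So, by \eqref{eq:chi},
\[
 -O(\varepsilon)\le Q_e\phi-sz^2+(\tfrac12-z)(\phi'-2sz).
\]
Since $\frac12-z=\frac12h'$, this is \eqref{eq:P2}.
\end{proof}

To produce $\beta$, we split $g_\mu$ into a short-range part and a slowly varying part.
For $N\ge2$, put $\mu_N=N\mu/(h+c)$. Let $R(x,y)\ge0$ be the symmetric kernel
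inverse to $\Delta+\mu_N$.
Then $\rho_x=R(x,\cdot)\mu_N$ is a probability measure, $\Delta_yR=\delta_x-\rho_x$, and
\begin{equation}\label{eq:res}
 \alpha(y)=\int\alpha\,\rho_y+\int R(y,\cdot)\,\Delta\alpha .
\end{equation}
Define
\[
 \theta(x)=\int R(x,\cdot)\mu,\qquad g_1(x,y)=g_\mu(\rho_x,y),\qquad g_2(x,y)=g_\mu(\rho_x,\rho_y),
\]
where a measure as an argument means integration. Put $E(G)=\int g_2(x,x)\mu(x)$.
Comparing Laplacians and means, we find
\begin{equation}\label{eq:g1}
 g_1=g_\mu-R+\theta(x),\qquad \int g_1(x,\cdot)\mu=0,\qquad \|g_1(x,\cdot)\|^2=g_2(x,x).
\end{equation}

\begin{Lemma}\label{lem:res}
\begin{enumerate}
\item $\int\theta\,\mu\le2c/N$.
\item In each variable, the Laplacians of $\theta$, $g_\mu-R$, $g_1$ and $g_2$ are
bounded in absolute value by $3N\mu$. Hence their derivatives at $x$ are bounded by $3N\sqrt{\gamma(x)}$.
\item If $g\ge2^{10}$, there is an $N\in[g^{1/10},g^{1/8}]$ with
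\[
 \int\big(h(x)-R(x,x)\big)\mu(x)\le E(G)+\frac{80c}{\log g}.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\|\alpha\|_N^2=\|\alpha\|^2+\int\alpha^2\mu_N$.
By the Cauchy--Schwarz inequality,
\[
 \Big(\int\alpha\,\mu\Big)^2\le\frac{2c}N\int\alpha^2\mu_N,\qquad
 \Big(\alpha(x)-\int\alpha\,\mu\Big)^2\le h(x)\|\alpha\|^2 .
\]
Since $\|\theta\|_N^2=\int\theta\,\mu$, the first inequality gives (1).
Together they give $\alpha(x)^2\le(h(x)+c)\|\alpha\|_N^2$.
Taking $\alpha=R(x,\cdot)$, we get
$R(x,y)\le R(x,x)\le h(x)+c$. By symmetry, $\rho_x\le N\mu$.

(2) We have $\Delta_y(g_\mu-R)=\rho_x-\mu$ and $\Delta\theta=\mu-\int\rho_x\,\mu(x)$.
This settles the first three functions.
By \eqref{eq:gbound} and \eqref{eq:g1}, $|g_1(x,y)|\le2(h(x)+c)$, and so the same bound holds for $g_2$.
It remains to use $\Delta_xg_2=(g_\mu(x,\rho_y)-g_2(x,y))\mu_N$ and the symmetry of $g_2$.

(3) Integrating the first identity in \eqref{eq:g1} against $\rho_x$ gives
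\[
 h(x)-R(x,x)=g_2(x,x)-2\theta(x)+\int R(x,\cdot)^2\mu_N .
\]
By the resolvent identity, the last term is $-\partial R(x,x)/\partial\log N$.
Now $\int R(x,x)\mu(x)$ stays in $[0,2c]$, while $\log N$ runs through an interval of length $\frac1{40}\log g$.
The mean value theorem gives (3).
\end{proof}

\section{Sections on the square of the curve}

In this section, $g$ is larger than a suitable absolute constant.
Let $H$ be a nef $\RR$-divisor on $X$ with $H\cdot F=1$.
It defines probability measures $\nu_b=\sum_v(H\cdot C_v)\delta_v$ on the $G_b$.
Given Lipschitz functions $\alpha_b$ on the $G_b$, the Hodge index theorem on $X$ gives
$(\kappa H-\Omega+\sum\alpha_b(v)C_v)^2\le0$.
Since $H^2\ge0$, and linear interpolation does not increase $\|\cdot\|$, we get
\begin{equation}\label{eq:hodgeX}
 \kappa\,\Omega\cdot H\ge\frac w2+\sum_b\Big(\kappa\int\alpha_b(\nu_b-\mu_b^\circ)-\frac12\|\alpha_b\|^2\Big).
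\end{equation}
For the rest of the section we assume
\begin{equation}\label{eq:assume}
 w\le\delta,\qquad \kappa\,\Omega\cdot H\le2\delta .
\end{equation}
Rescaling the $\alpha_b$ in \eqref{eq:hodgeX} then gives
\begin{equation}\label{eq:equi}
 \Big|\sum_b\kappa\int\alpha_b(\nu_b-\mu_b^\circ)\Big|\le2\Big(\delta\sum_b\|\alpha_b\|^2\Big)^{1/2}.
\end{equation}

A \emph{profile} for a thick edge is a unimodal $2$-Lipschitz function $\tau$ on $[0,1]$ which
satisfies $0\le\tau(z)\le\bar z^{\,2}$ and vanishes outside $(p_1,1-p_2)$.
A choice of profiles $\tau_e$ defines continuous functions $\tilde\phi_b$ on the $G_b$,
equal to $\tau_e(z)/z'$ on thick edges and to $0$ elsewhere. We also put
\[
 U_e=J_e+\frac{\bar p_1^{\,2}+\bar p_2^{\,2}}{6\lambda_e}\quad(e\text{ thick}),\qquad U_e=0\quad(e\text{ thin}).
\]

\begin{Theorem}\label{thm:slope}
Under the assumptions \eqref{eq:assume}, for any choice of profiles,
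\begin{enumerate}
\item $w\ge\sum_e\ell_eU_e-O(\delta/\log g)$,
\item $\kappa\,\Omega\cdot H\ge\kappa\sum_b\int\tilde\phi_b\,\nu_b-O(\delta/\log g)$.
\end{enumerate}
\end{Theorem}

Choose $N$ for each $G_b$ as in Lemma~\ref{lem:res}(3), and put
\[
 E=\sum_bE(G_b),\qquad \epsilon=\frac{\delta}{g\log g},\qquad
 n_2=\lceil g^{1/20}\rceil,\qquad n=\lceil16g^{19/20}\rceil .
\]
Recall from Corollary~\ref{cor:T} that $\sum_bc(G_b)=O(\delta/g)$.
We shall use two pairs of parameters,
\[
 (\iota,n_1)=(0,n)\qquad\text{and}\qquad(\iota,n_1)=(1,\lceil\sqrt g\,\rceil).
\]
Let $m$ be large and divisible, and let $m_i=mn_i/\kappa$.
Let $\EE$ be the vector bundle on $Y$ whose local sections are those
$\Phi\in H^0(C\times C,\omega_C^{m_1}\boxtimes\omega_C^{m_2})$ which are regular along the smooth fibers
and satisfy $u_\Phi\ge\iota g_1$ at all pairs of lattice points of the singular fibers.
Its rank is $m^2n_1n_2+O(m)$.
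We shall use the following consequence of Riemann--Roch: a vector bundle on $Y$ has a line subbundle
whose degree is at least the slope of the bundle minus the genus of $Y$.

\begin{Lemma}\label{lem:deg}
\begin{enumerate}
\item $\deg\EE\ge-\iota\,m^3n_1\big(E/2+O(\epsilon)\big)-O(m^2)$.
\item Every line subbundle of $\EE$ has degree at most $m\cdot O(n_1\delta/g^2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $W=H^0(C,\omega_C^{m_2})$. For a lattice point $v\in G_b$, put
\[
 \Gamma_v=\sum_{v'\in G_b}\lceil m\iota g_1(v,v')\rceil C_{v'},\qquad
 \Lambda_v=\big(f_*\OO(m_2\Omega-\Gamma_v)\big)_b\subset W .
\]
Let $\mathcal W$ be the reflexive sheaf on $X$ which equals $f^*f_*\OO(m_2\Omega)$ off the singular fibers,
and $\Lambda_v\otimes\OO_X$ along $C_v$ away from the nodes.
Then $f_*\mathcal W(m_1\Omega)$ is a subsheaf of $\EE$ of full rank.

Choose a complete flag $(W_i)$ in $W$.
It induces graded pieces $\mathcal N_i$ of $f_*\OO(m_2\Omega)$, and
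$\pi^{a_{iv}}\mathcal N_{i,b}$ of $\Lambda_v$, where $\pi$ is a uniformizer at $b$.
The $i$-th graded piece of $\mathcal W$ is a subsheaf of
$\mathcal M_i=f^*\mathcal N_i(-\sum a_{iv}C_v)$, equal to it away from the nodes.

Consider a node $Z_1Z_2=\pi$, where $Z_1$ and $Z_2$ define $C_v$ and $C_{v'}$.
Let $d$ be the largest absolute value of a coefficient of $\Gamma_v-\Gamma_{v'}$.
Then $\pi^d\Lambda_v\subset\Lambda_{v'}$ and conversely, so $|a_{iv}-a_{iv'}|\le d$.
Since $Z_2^d(\Lambda_v\cap W_i)\subset\mathcal W$, the graded piece contains $Z_2^{2d}\mathcal M_i$
near the node. Likewise it contains $Z_1^{2d}\mathcal M_i$. So its colength there is at most $4d^2$.
Also $\mathcal M_i^2\ge-\sum_{\rm nodes}d^2$.

Now $R^1f_*\mathcal W(m_1\Omega)$ is torsion, and for a line bundle $\mathcal M$ we have
\[
 \deg Rf_*\mathcal M=\tfrac12\mathcal M\cdot(\mathcal M-\omega_{X/Y})+\deg f_*\omega_{X/Y}.
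\]
As $\Omega^2\ge0$ and $\sum_i\mathcal M_i\cdot\omega_{X/Y}=O(m^2)$, we obtain
\[
 \deg\EE\ge m_1\sum_i\Omega\cdot\mathcal M_i-5mn_2\sum_{\rm nodes}d^2-O(m^2).
\]
By Lemma~\ref{lem:res}(2), $\sum d^2\le9\iota m^2g^{1/4}\sum_bc(G_b)+O(m)$.
So the second term is $\iota m^3n_1O(\epsilon)+O(m^2)$.

The first term is $mn_1$ times the mean of $\deg f_*\OO(m_2\Omega-\sum_b\Gamma_{v_b})$,
where each $v_b$ is distributed according to $\mu^\circ_b$.
By Riemann--Roch again and \eqref{eq:g1}, this degree is at least
\[
 -\iota m^2\sum_b\Big(n_2\int g_1(v_b,\cdot)\mu_b^\circ+\frac12g_2(v_b,v_b)\Big)-O(m).
\]
The mean of the sum is $E/2$ up to a negligible error. This proves (1).

(2) A line subbundle $\mathcal N$ gives a rational section of
$(\OO(m_1\Omega)\boxtimes\OO(m_2\Omega))\otimes\mathcal N^{-1}$ on $X\times_YX$.
Its divisor is at least $\sum m\iota g_1(v,v')[C_v\times C_{v'}]$.
Intersecting with the two nef pull-backs of $\Omega$, we get
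\[
 \frac{\deg\mathcal N}m\le\frac{n_1+n_2}{\kappa^2}\,\Omega^2-\iota\sum_b\iint g_1\,\mu_b^\circ\mu_b^\circ .
\]
The last sum is negligible by \eqref{eq:g1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
For (1), take $H=\Omega/\kappa$, so that $\nu_b=\mu^\circ_b$, and put $B=\kappa^{-1}\sum\ell_eU_e$.
For (2), put $B=\sum\int\tilde\phi_b\nu_b$.
In both cases we must show that $\Xi=\Omega\cdot H-B$ is at least $-O(\epsilon)$.

\emph{Step 1.} Let $\phi_b\ge0$ be functions which satisfy \eqref{eq:P1} and \eqref{eq:P2},
and whose Lipschitz constants are bounded in terms of $g$. We claim that
\begin{equation}\label{eq:B}
 \sum_b\int\phi_b\,\nu_b\ge sB-O((1+s)\epsilon).
\end{equation}
Note that $\sum\ell_e\varepsilon_e=O(g^{-1/40}\delta)$ by \eqref{eq:gamma}.

In case (1), integrate \eqref{eq:P2} over $G$.
Using $Q_e\,dx\le g\mu$ and $\Delta h=\kappa\mu-K_G$, we get
\[
 (2g-1)\int\phi\,\mu\ge\frac12\phi(K_G)+\sum_e\ell_e\big(sJ_e-O((1+s)\varepsilon_e)\big).
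\]
Since $K_G(v)\ge\operatorname{val}(v)/3$, we have $\phi(K_G)\ge\frac13\sum_e(\phi(v_1)+\phi(v_2))$.
Apply \eqref{eq:P1} at the ends of the thick edges to obtain \eqref{eq:B}.

In case (2), let $\phi_b^*$ be $\min(\tau_e(z),\varepsilon_e)/z'$ on thick edges and $0$ elsewhere.
Then \eqref{eq:P1} and $\phi_b\ge0$ give $\phi_b\ge s\tilde\phi_b-O(1+s)\phi_b^*$.
Both $\sum\kappa\int\phi_b^*\mu_b$ and $\sum\|\phi_b^*\|^2$ are $O(\sum\ell_e\varepsilon_e)$,
the latter because the profiles are unimodal and $2$-Lipschitz.
By \eqref{eq:equi}, $\sum\int\phi_b^*\nu_b=O(\epsilon)$, and \eqref{eq:B} follows.

\emph{Step 2.} Let $\EE^j\subset\EE$ be the subbundle of sections vanishing to order at least $j$
along the diagonal, and put $s=j/m$. If $\EE^j\ne0$, then $s\le n_2$.
Let $\mathcal N$ be a line subbundle of $\EE^j/\EE^{j+1}$.
For each $b$, lift a generator of $\mathcal N_b$ to $\Phi\in\EE^j_b$, and let $u=u_\Phi$.

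By the Lipschitz bounds, $u\ge\iota g_1-c_g$ on all of $G_b\times G_b$, where $c_g$ depends only on $g$.
Apply \eqref{eq:res} to $u(x,\cdot)$ and use Lemma~\ref{lem:type}. We get $u\ge sg_\mu+\beta$ with
\[
 \beta=\iota g_2-s(g_\mu-R)-n_2\theta(y)-c_g .
\]
By Lemma~\ref{lem:res}(2), Proposition~\ref{prop:max} applies.
It gives functions $\phi_b$ as in Step~1.
By Lemma~\ref{lem:res}(1) and (3),
\[
 \sum_b\int\beta(x,x)\,\mu_b\ge(\iota-s)E-O((1+s)\epsilon).
\]
The function $\beta(x,x)$ has derivative $O((1+s)n_2N\sqrt{\gamma})$, and $n_2N=O(g^{1/5})$.
So \eqref{eq:equi} allows us to replace $\mu_b$ by $\nu_b$ here.

Taking leading coefficients along the diagonal, we obtain a nonzero rational section of
$\omega_{X/Y}^{m_1+m_2+j}\otimes f^*\mathcal N^{-1}$ without horizontal poles.
Its order along $C_v$ is at least $\ord\Phi(v,v)$, because $f$ is smooth at the generic point of $C_v$.
Intersecting its divisor with $H$ gives
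\[
 \frac{\deg\mathcal N}m\le\Big(s+\frac{n_1+n_2}\kappa\Big)\Omega\cdot H
 -\sum_b\int\big(\phi_b(x)+\beta(x,x)\big)\nu_b .
\]
Therefore there is a positive $\epsilon_1=O(\epsilon)$, the same for both pairs $(\iota,n_1)$, with
\begin{equation}\label{eq:slope}
 \frac{\operatorname{slope}(\EE^j/\EE^{j+1})}m\le s\Xi+(s-\iota)E+(1+s)\epsilon_1+O(m^{-1}).
\end{equation}

\emph{Step 3.} Take $\iota=0$, so that $\rank\EE\ge16gm^2-O(m)$.
The rank of $\EE^j/\EE^{j+1}$ is at most $m(n_1+n_2+s\kappa)$.
Hence the pieces with $s<2$ have total rank at most $6gm^2$.
So the mean of $s$, weighted by rank, is at least $1$.
Since $\deg\EE\ge-O(m^2)$, summing \eqref{eq:slope} and letting $m\to\infty$ gives
\begin{equation}\label{eq:first}
 \Xi+E+2\epsilon_1\ge0 .
\end{equation}

\emph{Step 4.} Take $\iota=1$. We may assume $\Xi\le-3\epsilon_1$.
Then, by \eqref{eq:first}, the affine function
\[
 l(s)=s\Xi+(s-1)E+(1+2s)\epsilon_1
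\]
is nondecreasing, and it is nonpositive on $[0,1]$.
A line bundle on $C\times C$ with degrees $d_1,d_2\ge0$ on the two rulings has at most
$(d_1+1)(d_2+1)$ independent sections, as one sees by evaluating on a grid. Thus
\[
 \rank(\EE/\EE^j)\ge jmn_1-O(m)\qquad(0\le j\le m).
\]
Summation by parts in \eqref{eq:slope} now gives
\[
 \deg(\EE/\EE^m)\le m^3n_1\int_0^1l(s)\,ds+O(m^2)
 =m^3n_1\Big(\frac{\Xi-E}2+2\epsilon_1\Big)+O(m^2).
\]
By Lemma~\ref{lem:deg}(2), $\deg\EE^m\le m^3n_1\cdot O(n_1n_2\delta/g^2)+O(m^2)$,
and $n_1n_2\delta/g^2=O(\epsilon)$.
Adding these two bounds and comparing with Lemma~\ref{lem:deg}(1), we find that $E$ cancels
and $\Xi\ge-O(\epsilon)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to combine Corollary~\ref{cor:T} and Theorem~\ref{thm:slope} edge by edge. Put
\[
 I(\tau)=\int_0^1\Big(2\tau-\frac16\tau'^2\Big)dz .
\]

\begin{Lemma}\label{lem:edge}
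Every thick edge $e$ has a profile $\tau_e$ with
\[
 \frac27T_e+\frac57U_e+\frac{2I(\tau_e)}{3\lambda_e}\ge\frac14 .
\]
\end{Lemma}

\begin{proof}
The $C^1$-function $\tau_0=\bar z^{\,2}-4(\bar z-\frac38)_+^2$ has $I(\tau_0)=1/8$.
The function $2+\tau_0''/3$ is nonnegative, and vanishes where $\tau_0<\bar z^{\,2}$.
Since $I$ is concave, every Lipschitz $\tau$ with $0\le\tau\le\bar z^{\,2}$ satisfies
\[
 I(\tau)\le I(\tau_0)+\int(2+\tau_0''/3)(\tau-\tau_0)\le1/8 .
\]
For $0\le p\le1$, let $\tau_p$ vanish on $[0,p]$, and on $[p,1]$ put
\[
 \tau_p(z)=\begin{cases}
 \tau_0(z)-4(\frac32p-z)_+^2&\text{if }p\le\frac14,\\[2pt]
 (1-z)^2-4(\frac{1+p}2-z)_+^2&\text{if }p\ge\frac14 .
 \end{cases}
\]
These functions are nonnegative, unimodal, $2$-Lipschitz and at most $\bar z^{\,2}$.
In the second case, the last property follows from
$z^2-(1-z)^2+4(\frac58-z)^2=(2z-\frac34)^2$.
Direct integration gives $I(\tau_p)=\frac18-2p^3$ in the first case and $\frac29(1-p)^3$ in the second.

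Let $\tau_e(z)=\min\{\tau_{p_1}(z),\tau_{p_2}(1-z)\}$. This is a profile.
Replacing two functions by their minimum and maximum preserves the sum of their values of $I$. Hence
\[
 I(\tau_e)\ge I(\tau_{p_1})+I(\tau_{p_2})-1/8 .
\]
We also have $\lambda_eJ_e=\frac16-\sum(p_i^2/2-p_i^3/3)$, and
$\lambda_e^4\ge(1-p_1)^4+(1-p_2)^4-1$ by convexity.
Substituting, we see that $84\lambda_e$ times the difference of the two sides in the lemma is at least
$P(p_1)+P(p_2)$, where
\[
 P(p)=p+24p^2-20p^3+2p^4+10\bar p^{\,2}+56I(\tau_p)-7 .
\]
We check that $P\ge0$. For $p\le1/4$,
\[
 P=p+34p^2-132p^3+2p^4\ge p+p^2 .
\]
On $[1/4,1/2]$ we have $P''>45$, $P(1/3)=20/243$ and $P'(1/3)=19/27$, so
\[
 P\ge\frac{20}{243}-\frac1{90}\Big(\frac{19}{27}\Big)^2>0 .
\]
For $p=1-t\ge1/2$,
\[
 P=t\Big(3-14t+\frac{220}9t^2+2t^3\Big)\ge t(3-14t+24t^2)\ge0 .\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:main}.
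By enlarging $c_0$, we may assume that $g$ is large.

(2) We may assume $w\le\delta$. For a thin edge, $\frac15T_e>\frac16$.
For a thick edge, $S_e\ge\lambda_e(1-\lambda_e)$ gives
\[
 \frac15T_e+\frac45U_e\ge\frac3{20}+\frac{1-\lambda_e}{20}+\frac{\lambda_e^3}{60}
 =\frac16+\frac{(1-\lambda_e)^2(2+\lambda_e)}{60}\ge\frac16 .
\]
So (2) follows from Corollary~\ref{cor:T} and Theorem~\ref{thm:slope}(1).

(1) By Lemma~\ref{lem:nef}, it suffices to show
$\kappa\,\Omega\cdot H\ge\frac3{32}\delta-O(\delta/\log g)$ for every nef $H$ with $H\cdot F=1$.
By \eqref{eq:hodgeX} with $\alpha_b=0$, we may assume \eqref{eq:assume}.
Choose the profiles of Lemma~\ref{lem:edge}.
Add $3/4$ of \eqref{eq:hodgeX}, with $\alpha_b=-\tilde\phi_b/3$, to $1/4$ of Theorem~\ref{thm:slope}(2).
The measures $\nu_b$ cancel, and we get
\begin{align*}
 \kappa\,\Omega\cdot H+O(\delta/\log g)
 &\ge\frac38w+\frac14\sum_b\Big(\kappa\int\tilde\phi_b\,\mu_b-\frac16\|\tilde\phi_b\|^2\Big)\\
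 &=\frac38\Big(w+\sum_{e\text{ thick}}\ell_e\,\frac{2I(\tau_e)}{3\lambda_e}\Big).
\end{align*}
By Corollary~\ref{cor:T} and Theorem~\ref{thm:slope}(1),
$w\ge\sum\ell_e(\frac27T_e+\frac57U_e)-O(\delta/\log g)$.
For a thin edge, $\frac27T_e>\frac14$.
So, by Lemma~\ref{lem:edge}, the last bracket is at least $\delta/4-O(\delta/\log g)$.
\qed

\section{Optimality of the constants}

In this section we prove Theorem~\ref{thm:sharp}.
Let $r(x)=r_1(x)/r_0(x)$, where $r_0,r_1\in\CC[x]$ have degree $2g+2$ and their coefficients are
algebraically independent over $\QQ$.
Then $r$ has $4g+2$ simple critical points $x_i$.
By Riemann's existence theorem, the critical values $t_i=r(x_i)$ are algebraically independent.
Let $\mathcal B\subset\PP^1_x\times\PP^1_t$ be the curve $t=r(x)$.

Let $T$ be an irreducible curve $\Phi(x,t)=0$, of degree $d_1\ge1$ in $x$ and $d_2$ in $t$.
For $0\le s<1/2$, let $N_i(s)$ be the number of Puiseux roots $x(t)$ of $\Phi$ at $t_i$
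with $\ord_{t_i}(x-x_i)>s$. Define $\Theta$ on $[0,1/2]$ and a number $a$ by
\[
 \Theta(0)=0,\qquad\Theta'(s)=\frac1g\Big(1-\frac83s\Big)_+,\qquad a=\frac{2g+1}{8g^2}.
\]
Thus $\Theta(1/2)=\frac3{16g}$ and $(4g+2)\int\Theta'^2=2a$.
The next proof uses the device of differentiating a curve in a family, as in \cite{EL,Xu}.

\begin{Lemma}\label{lem:xu}
$\displaystyle\sum_i\int_0^{1/2}\Theta'N_i\,ds\le\Big(1+\frac2g\Big)d_2+ad_1$.
\end{Lemma}

\begin{proof}
If $d_2=0$, the left side is at most $\frac3{16g}<a$.
If $T=\mathcal B$, it is $\frac32+\frac3{4g}<1+a(2g+2)$.
Exclude these cases. We may assume that $T$ passes through some $(x_i,t_i)$.

Choose a derivation $\partial$ of $\CC$ with $\partial t_j=\delta_{ij}$, and let it act on coefficients. Put
\[
 \mathcal D=\partial-\frac{\partial r}{r'}\frac{\partial}{\partial x}.
\]
Then $\mathcal Dr=\mathcal Dt=0$. Since $(\partial r)(x_j)=\partial t_j$,
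the function $(x-x_i)\partial r/r'$ is a polynomial of degree at most $3$.
So $\Phi_1=(x-x_i)\mathcal D\Phi$ is a polynomial of bidegree at most $(d_1+2,d_2)$.

Suppose that $\Phi$ divides $\Phi_1$. Then $\mathcal D$ acts on $\CC(T)$.
Let $\Pi(r,t)=0$ be the irreducible relation between $r$ and $t$ on $T$,
normalized to have a coefficient $1$. Applying $\mathcal D$ gives $\partial\Pi=0$.
Now $\Pi(t_i,t_i)=0$, and $t_i$ is transcendental over $\ker\partial$.
So $\Pi(t,t)=0$ identically, and $T=\mathcal B$, a contradiction.
Hence $\Phi$ and $\Phi_1$ meet properly, in at most $2d_2(d_1+1)$ points counted with multiplicity.

Let $j\ne i$. From $\mathcal D(r-t_j)=0$, we see that $\mathcal D(x-x_j)$ vanishes at $x_j$.
Also $\mathcal D(t-t_j)=0$.
So $\mathcal D$ does not decrease the monomial valuation with weights $s$ and $1$ on $x-x_j$ and $t-t_j$.
This valuation of $\Phi$ is $\int_0^sN_j$.
Evaluating $\Phi_1$ on the Puiseux roots of $\Phi$, we find that the intersection multiplicity at $(x_j,t_j)$
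is at least $\int_0^{1/2}N_j^2$. Therefore, by the Cauchy--Schwarz inequality,
\[
 \sum_{j\ne i}\int\Theta'N_j\le\sqrt{2a\cdot2d_2(d_1+1)}\le d_2+a(d_1+1).
\]
Finally, $\int\Theta'N_i\le g^{-1}\ord_{t_i}\Phi(x_i,t)\le d_2/g$, and $a\le d_2/g$.
\end{proof}

Let $Y\to\PP^1_t$ have large even degree $d$ and be totally ramified over all $t_i$.
Take a double cover of $\PP^1_x\times Y$ branched along the pull-back of $\mathcal B$.
It is a stable curve of genus $g$ whose $4g+2$ singular fibers are irreducible with one node.
Let $f:X\to Y$ be its minimal resolution and $H_0$ the pull-back of a point of $\PP^1_x$. Then
\[
 \delta=(4g+2)d,\qquad\omega_{X/Y}\equiv(g-1)H_0+\frac d2F,\qquad H_0^2=0,\qquad H_0\cdot F=2 .
\]
Each graph is a loop of length $d$ with one vertex.
Let $s\in[0,1/2]$ be the distance from the vertex, divided by $d$.
By \cite[\S3]{Mo},
\[
 h=d\Big(\frac{g-1}gs(1-s)+\frac1{12g^2}\Big),\qquad
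 w=\omega_{X/Y}^2-\frac{g-1}{3g}\delta=\frac{(g-1)^2}{3g(2g+1)}\delta<\frac\delta6 .
\]
Near the $i$-th node, the double cover is $(\tilde x+y)(\tilde x-y)=t-t_i$,
where $\tilde x=\sqrt{r(x)-t_i}$ is a local coordinate at $x_i$.
So a point of $C(\overline K)$ reduces to the position $s=\min\{(\ord_{t_i}(x-x_i))_+,1/2\}$.

Consider the divisor
\[
 H=\Big(1+\frac2g\Big)H_0+daF-d\sum_v\Theta(s(v))C_v .
\]
It is nonnegative on vertical curves, since $\Theta$ is concave and $0\le\Theta'\le1/g$.
Take a horizontal curve with image $T$.
Linear interpolation does not increase $\Theta$, so the intersection of this curve with $H$,
divided by its degree over $Y$, is at least
\[
 \frac d{d_1}\Big(\Big(1+\frac2g\Big)d_2+ad_1-\sum_i\int\Theta'N_i\Big).
\]
This is nonnegative by Lemma~\ref{lem:xu} (for the curve $x=\infty$, all $N_i$ vanish).
Thus $H$ is nef.

As $d\to\infty$, the measure $\sum(H\cdot C_v)\delta_v$ on each half of an open loop tends to
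$-\Theta''ds$, which has density $\frac8{3g}$ on $[0,3/8]$. Hence, for large $d$,
\[
 \frac{\Omega\cdot H}d=1+\kappa a-(4g+2)\frac{16}{3g}\int_0^{3/8}s(1-s)\,ds+O(1/g)
 =\frac38+O(1/g),
\]
while $H\cdot F=2+4/g$.
Approximate $H$ by ample $\QQ$-divisors and take general members of their multiples.
We obtain infinitely many $x\in C(\overline K)$ with
\[
 h^a(x)\le\Big(\frac3{16}+O(1/g)\Big)d=\Big(\frac3{64}+O(1/g)\Big)\frac\delta g .
\]
By \eqref{eq:NT}, $\|x-\xi\|_{NT}^2\le\frac g{g-1}h^a(x)$. This proves Theorem~\ref{thm:sharp}.
\qed

\begin{thebibliography}{LSW}

\bibitem[Bo]{Bo} J.-B. Bost,
\emph{P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres},
Ast\'erisque 237 (1996).

\bibitem[Ca]{Ca} A. Carney,
\emph{The arithmetic Hodge index theorem and rigidity of dynamical systems over function fields},
arXiv:1810.06342.

\bibitem[Ci]{Ci} Z. Cinkir,
\emph{Zhang's conjecture and the effective Bogomolov conjecture over function fields},
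Invent. Math. 183 (2011).

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld,
\emph{Seshadri constants on smooth surfaces}, Ast\'erisque 218 (1993).

\bibitem[LSW]{LSW} N. Looper, J. Silverman and R. Wilms,
\emph{A uniform quantitative Manin--Mumford theorem for curves over function fields},
arXiv:2101.11593.

\bibitem[Mo]{Mo} A. Moriwaki,
\emph{Bogomolov conjecture over function fields for stable curves with only irreducible fibers},
Compositio Math. 105 (1997).

\bibitem[Vi]{Vi} C. Vilsmeier,
\emph{A comparison of the real and non-archimedean Monge--Amp\`ere operator},
arXiv:1912.06220.

\bibitem[Vo]{Vo} P. Vojta,
\emph{Mordell's conjecture over function fields}, Invent. Math. 98 (1989).

\bibitem[Wi]{Wi} R. Wilms,
\emph{On arithmetic intersection numbers on self-products of curves}, arXiv:1903.12159.

\bibitem[XY]{XY} J. Xie and X. Yuan,
\emph{Geometric Bogomolov conjecture in arbitrary characteristics}, Invent. Math. 229 (2022).

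\bibitem[Xu]{Xu} G. Xu,
\emph{Curves in $\PP^2$ and symplectic packings}, Math. Ann. 299 (1994).

\bibitem[Ya]{Ya} K. Yamaki,
\emph{Non-density of small points on divisors on abelian varieties and the Bogomolov conjecture},
J. Amer. Math. Soc. 30 (2017).

\bibitem[Zh1]{Zh1} S. Zhang,
\emph{Admissible pairing on a curve}, Invent. Math. 112 (1993).

\bibitem[Zh2]{Zh2} S. Zhang,
\emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010).

\end{thebibliography}

\end{document}
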